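\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Sobolev regularity for planar infinity harmonic functions]{A short proof of the Sobolev regularity for planar infinity harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\bf Abstract.}
Koch, Zhang and Zhou proved that if $u$ is a planar $\infty$-harmonic function and $\alpha>0$, then $|Du|^\alpha$ lies in $W^{1,2}_\loc$, obeys a Caccioppoli estimate, and has gradient orthogonal to $Du$. We give a short proof. The estimate for $p$-harmonic approximations comes from two identities for the direction of their gradients. The strong convergence of these gradients comes from a single energy comparison, which works in every dimension and replaces the flatness estimate of the original proof.
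\end{minipage}
\end{center}

\section{Introduction}

Consider a domain $\Omega$ in $\rr^n$, $n\ge2$. We call $u\in C(\Omega)$ $\infty$-harmonic when it is a viscosity solution of
\begin{equation}\label{eq:inf}
\Delta_\infty u:=\langle D^2u\,Du,Du\rangle=0\quad\text{in }\Omega.
\end{equation}
Such a function is locally Lipschitz \cite{J,CEG}, and so it is differentiable almost everywhere.

This note gives a short proof of the following theorem of Koch, Zhang and Zhou \cite[Theorem 1.1]{KZZ}.

\begin{thm}\label{main}
If $u$ is $\infty$-harmonic in a domain $\Omega\subset\rr^2$ and $\alpha>0$, then $|Du|^\alpha\in W^{1,2}_\loc(\Omega)$,
\begin{equation}\label{eq:main}
\|D|Du|^\alpha\|_{L^2(V)}\le\frac{C\sqrt{1+\alpha}}{\dist(V,\partial U)}\,\||Du|^\alpha\|_{L^2(U)}\quad\text{whenever }V\Subset U\Subset\Omega,
\end{equation}
with an absolute constant $C$, and
\begin{equation}\label{eq:orth}
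\langle D|Du|^\alpha,Du\rangle=0\quad\text{almost everywhere in }\Omega.
\end{equation}
\end{thm}

The power cannot be replaced by a logarithm: for Aronsson's solution $u=|x_1|^{4/3}-|x_2|^{4/3}$, the function $\log|Du|$ is not in $W^{1,2}_\loc$; see \cite[Lemma 1.2]{KZZ}.

A few more lines recover \cite[Theorem 1.3]{KZZ}, which concerns the distribution
\begin{equation}\label{eq:defdet}
(-\det D^2u)(\phi):=\frac12\int_\Omega\big[|Du|^2\Delta\phi-\langle D^2\phi\,Du,Du\rangle\big]\,dx,\qquad\phi\in C_c^\infty(\Omega).
\end{equation}

\begin{thm}\label{det}
If $u$ is $\infty$-harmonic in a domain $\Omega\subset\rr^2$, then $-\det D^2u$ is a Radon measure $\mu$ with
$$
\mu\ge|D|Du||^2\,dx\quad\text{and}\quad\mu(V)\le\frac{C}{\dist(V,\partial U)^2}\int_U|Du|^2\,dx\quad\text{whenever }V\Subset U\Subset\Omega.
$$
The first inequality is an equality if $u\in C^2(\Omega)$.
\end{thm}

Equation \eqref{eq:inf} goes back to Aronsson's work on Lipschitz extensions \cite{A}. Bhattacharya, DiBenedetto and Manfredi \cite{BDM} obtained solutions as limits of $p$-harmonic functions, and Jensen \cite{J} proved uniqueness for the Dirichlet problem. Planar solutions are $C^1$ by Savin \cite{S}, locally $C^{1,\gamma}$ for some $\gamma>0$ by Evans and Savin \cite{ESa}, and locally $C^{1,1/3}$ by a recent preprint of Xu \cite{X}. In higher dimensions, Evans and Smart \cite{ESm} proved everywhere differentiability, and a $C^{1,\gamma}$-estimate appears in the preprint \cite{O}. We use none of these regularity results.

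The proof in \cite{KZZ} approximates $u$ by solutions of $\Delta_\infty u^\epsilon+\epsilon\Delta u^\epsilon=0$ and has two parts. The first is a uniform $W^{1,2}_\loc$-estimate for $|Du^\epsilon|^\alpha$, derived from an identity for $\det D^2u^\epsilon$. The second is the strong convergence of $Du^\epsilon$. It combines the first part with a uniform Lipschitz bound and an integral flatness estimate \cite[Lemmas 2.7 and 5.2]{KZZ}. Lindgren and Lindqvist \cite[Appendix]{LL} adapted this method to $p$-harmonic functions, flatness estimate included. Dong, Peng, Zhang and Zhou \cite[Theorem 1.4]{DPZZ} then obtained the uniform $p$-harmonic estimate for every $\alpha>0$.

We keep this division into two parts, and we pass to the limit as in \cite{KZZ}. What changes is the proof of each part. Fix a smooth domain $W\Subset\Omega$, and for $p>n$ let $u_p\in C(\overline W)$ be the unique solution of the problem
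\begin{equation}\label{eq:min}
\text{minimize }\int_W|Dv|^p\,dx\quad\text{among }v\in u+W^{1,p}_0(W).
\end{equation}

\begin{thm}\label{strong}
If $u$ is $\infty$-harmonic in $\Omega\subset\rr^n$, then $Du_p\to Du$ in $L^q(W)$ as $p\to\infty$, for every $1\le q<\infty$.
\end{thm}

Local convergence of the gradients is known. It was proved in the plane in \cite{LL}, and upgraded to locally uniform convergence by Xu \cite{X} in the plane and by Nystr\"om \cite{N} in all dimensions. Our main simplification is that Theorem \ref{strong} needs no regularity theory for $u_p$ at all. As in \cite{KZZ}, we work near a point where $u$ is differentiable. There we cut the graph of $u_p$ with a cone that is close to the tangent plane of $u$, and compare energies. The argument is given in Section 3.

For the uniform estimate, we write the gradient of a planar $p$-harmonic function as $e^w\tau$ with $|\tau|=1$, and put $\nu=\tau^\perp$. The vector field $X=w_\nu\nu+(p-1)w_\tau\tau$ then satisfies
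\begin{equation}\label{eq:key}
\dv X=0\quad\text{and}\quad X=2w_\nu\nu-\dv(\tau\otimes\tau).
\end{equation}
The first identity gives a Caccioppoli inequality, and the second removes $p$ from its right-hand side. Our test function vanishes near the critical points, so these need no separate study, and all $\alpha>0$ are treated at once; see Sections 2 and 4. Beyond standard facts on Sobolev spaces and the local Lipschitz continuity of $u$, we quote only the classical Theorem \ref{classical}.

We end with some notation. For open sets, $V\Subset U$ says that $\overline V$ is a compact subset of $U$. The letter $C$ stands for absolute constants. We write $(a_1,a_2)^\perp=(-a_2,a_1)$, and $h_e=\langle Dh,e\rangle$ for the derivative of a function $h$ along a vector field $e$. The matrix $\tau\otimes\tau$ has entries $\tau_i\tau_j$, and its divergence is taken row by row.

\section{Gradient directions of approximating functions}

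Throughout this section $W\subset\rr^2$ is a domain, $p\ge2$, and $v\in C^1(W)$ is a smooth solution of
\begin{equation}\label{eq:plap}
\dv(|Dv|^{p-2}Dv)=0
\end{equation}
in the open set $G=\{x\in W:Dv(x)\ne0\}$. In $G$ we define
$$
w=\log|Dv|,\qquad\tau=\frac{Dv}{|Dv|},\qquad\nu=\tau^\perp,\qquad X=w_\nu\nu+(p-1)w_\tau\tau.
$$

\begin{lem}\label{identities}
The identities \eqref{eq:key} hold in $G$.
\end{lem}

\begin{proof}
Locally $\tau=(\cos\theta,\sin\theta)$ with $\theta$ smooth, so that $\dv\tau=\theta_\nu$ and $\dv\nu=-\theta_\tau$. The fields $e^w\nu=(Dv)^\perp$ and $e^{(p-1)w}\tau=|Dv|^{p-2}Dv$ are divergence free, which means that
\begin{equation}\label{eq:CR}
\theta_\tau=w_\nu\quad\text{and}\quad\theta_\nu=-(p-1)w_\tau.
\end{equation}
Hence $X=\theta_\tau\nu-\theta_\nu\tau=(D\theta)^\perp$, and $\dv X=0$. Moreover,
$$
\dv(\tau\otimes\tau)=(D\tau)\tau+(\dv\tau)\tau=\theta_\tau\nu+\theta_\nu\tau=2w_\nu\nu-X.\qedhere
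$$
\end{proof}

\begin{rem}
Both identities are classical in other forms. The system \eqref{eq:CR} is the polar form of the Beltrami equation for the complex gradient of $v$; see Bojarski and Iwaniec \cite{BI}, and compare Alessandrini \cite{Al}. The second identity in \eqref{eq:key} says that the stress-energy tensor $|Dv|^p(I-p\,\tau\otimes\tau)$ is divergence free.
\end{rem}

Lemma \ref{identities} yields the following variant of the estimate in \cite[Theorem 1.4]{DPZZ}. We prove it in Section 4.

\begin{lem}\label{uniform}
Let $\alpha>0$, $p\ge2+\alpha^2$ and $f=|Dv|^\alpha$. Set
$$
Q=f_\nu^2+(p-1)f_\tau^2\ \text{ in }G,\qquad Q=0\ \text{ in }W\setminus G.
$$
Then $f\in W^{1,2}_\loc(W)$, $|Df|^2\le Q$ almost everywhere, and
\begin{equation}\label{eq:cacc}
\int_WQ\,\xi^2\,dx\le\int_Wf^2\big[4|D\xi|^2+\alpha|D^2(\xi^2)|\big]\,dx\quad\text{for all }\xi\in C_c^\infty(W).
\end{equation}
If $\alpha=1$, then also
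\begin{equation}\label{eq:one}
\int_WQ\,\phi\,dx=\frac12\int_W\big[|Dv|^2\Delta\phi-\langle D^2\phi\,Dv,Dv\rangle\big]\,dx\quad\text{for all }\phi\in C_c^\infty(W).
\end{equation}
\end{lem}

The identity \eqref{eq:one} is needed only for Theorem \ref{det}.

\section{Proofs of main results}

We rely on the following facts about the minimizers of \eqref{eq:min}.

\begin{thm}\label{classical}
Let $u$ be $\infty$-harmonic in $\Omega\subset\rr^n$, and let $W\Subset\Omega$ be a smooth domain.
\begin{enumerate}
\item[(i)] As $p\to\infty$, $u_p\to u$ uniformly in $\overline W$.
\item[(ii)] For each fixed $p$, the function $u_p$ belongs to $C^1(W)$ and is a smooth solution of \eqref{eq:plap} in $\{Du_p\ne0\}$.
\end{enumerate}
\end{thm}

Part (i) is the subsequential convergence to an $\infty$-harmonic function proved in \cite{BDM}, together with the uniqueness theorem of \cite{J}. Part (ii) is the interior regularity of $p$-harmonic functions \cite{E,L}, followed by Schauder theory where $Du_p\ne0$. It involves no uniformity in $p$.

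The next proof uses only (i). Replacing a minimizer by a Lipschitz function on the set where it is the larger of the two is a familiar device in the theory of absolute minimizers; compare \cite{CEG,CDP}.

\begin{proof}[Proof of Theorem \ref{strong}]
Since $u$ is admissible in \eqref{eq:min}, H\"older's inequality gives
\begin{equation}\label{eq:Lq}
\|Du_p\|_{L^q(W)}\le|W|^{1/q}\|Du\|_{L^\infty(W)}\quad\text{for }1\le q\le p.
\end{equation}
By Theorem \ref{classical}(i), it follows that $Du_p\rightharpoonup Du$ weakly in $L^2(W)$. Moreover, every sequence $p\to\infty$ has a subsequence along which $|Du_p|^2$ converges weakly in $L^2(W)$ to some function $h$. It suffices to show that
\begin{equation}\label{eq:claim}
h\le|Du|^2\quad\text{almost everywhere in }W.
\end{equation}
Indeed, expanding the square then gives, along the subsequence,
$$
\int_W|Du_p-Du|^2\,dx\to\int_W(h-|Du|^2)\,dx\le0.
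$$
So $Du_p\to Du$ in $L^2(W)$, and in every $L^q(W)$ by \eqref{eq:Lq} and interpolation.

To prove \eqref{eq:claim}, let $z\in W$ be a Lebesgue point of $h$ at which $u$ is differentiable. Write $B_r=B(z,r)$ and $P(x)=u(z)+\langle Du(z),x-z\rangle$, and fix $\lambda>0$. For every small $r$ we have $B_{2r}\Subset W$ and $|u-P|<\lambda r$ on $\overline{B_{2r}}$. For such an $r$ and all large $p$, also $|u_p-P|<\lambda r$ on $\overline{B_{2r}}$. Therefore the tilted cone
$$
\psi(x)=P(x)+\lambda\,(2|x-z|-3r)
$$
satisfies $\psi<u_p$ in $B_r$ and $\psi>u_p$ on $\partial B_{2r}$. Thus the open set $A=\{x\in B_{2r}:\psi(x)<u_p(x)\}$ satisfies $B_r\subset A\Subset B_{2r}$.

The function equal to $\min\{u_p,\psi\}$ in $B_{2r}$ and to $u_p$ elsewhere is admissible in \eqref{eq:min}, and it differs from $u_p$ only in $A$. By minimality,
$$
\int_{B_r}|Du_p|^p\,dx\le\int_A|Du_p|^p\,dx\le\int_A|D\psi|^p\,dx\le2^n|B_r|\,(|Du(z)|+2\lambda)^p.
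$$
H\"older's inequality turns this into
$$
\frac1{|B_r|}\int_{B_r}|Du_p|^2\,dx\le2^{2n/p}(|Du(z)|+2\lambda)^2.
$$
Let $p\to\infty$ along the subsequence, then $r\to0$, and finally $\lambda\to0$. We get $h(z)\le|Du(z)|^2$, which proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $V\Subset U\Subset\Omega$, choose a smooth domain $W$ with $U\Subset W\Subset\Omega$. Put $f_p=|Du_p|^\alpha$ and $f=|Du|^\alpha$. By Theorem \ref{strong}, $f_p\to f$ in measure and $f_p$ is bounded in $L^4(W)$ for large $p$. Hence $f_p\to f$ in $L^2(W)$.

By Theorem \ref{classical}(ii), Lemma \ref{uniform} applies to $v=u_p$ for large $p$; denote the corresponding function $Q$ by $Q_p$. By \eqref{eq:cacc}, $Q_p$ is bounded in $L^1_\loc(W)$ as $p\to\infty$. Since $|Df_p|^2\le Q_p$, we conclude that $f\in W^{1,2}_\loc(W)$ and $Df_p\rightharpoonup Df$ weakly in $L^2_\loc(W)$. Lower semicontinuity now gives
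$$
\int_W|Df|^2\xi^2\,dx\le\int_Wf^2\big[4|D\xi|^2+\alpha|D^2(\xi^2)|\big]\,dx\quad\text{for all }\xi\in C_c^\infty(W).
$$
To obtain \eqref{eq:main}, take $\xi\in C_c^\infty(U)$ with
\begin{equation}\label{eq:cut}
0\le\xi\le1,\qquad\xi=1\text{ in }V,\qquad|D\xi|^2+|D^2\xi|\le C\dist(V,\partial U)^{-2}.
\end{equation}

Next, $(p-1)\langle Df_p,Du_p\rangle^2\le Q_p|Du_p|^2$ by the definition of $Q_p$. As $Df_p$ converges weakly and $Du_p$ strongly, every $\xi\in C_c^\infty(W)$ satisfies
\begin{align*}
\Big|\int_W\langle Df,Du\rangle\,\xi\,dx\Big|
&=\lim_{p\to\infty}\Big|\int_W\langle Df_p,Du_p\rangle\,\xi\,dx\Big|\\
&\le\limsup_{p\to\infty}\frac{\|Du_p\|_{L^2(W)}}{\sqrt{p-1}}\Big(\int_WQ_p\,\xi^2\,dx\Big)^{1/2}=0.
\end{align*}
Since $U\Subset\Omega$ was arbitrary, $f\in W^{1,2}_\loc(\Omega)$ and \eqref{eq:orth} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{det}]
Take $\alpha=1$ in the preceding proof, and let $p\to\infty$ in \eqref{eq:one} with $v=u_p$ and $\phi\ge0$. This gives
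$$
\int_\Omega|D|Du||^2\phi\,dx\le(-\det D^2u)(\phi)\quad\text{for all }0\le\phi\in C_c^\infty(\Omega).
$$
So $-\det D^2u$ is a nonnegative distribution, hence a Radon measure, and the lower bound holds. The upper bound follows by inserting the cut-off function \eqref{eq:cut} in \eqref{eq:defdet}.

If $u\in C^2(\Omega)$, mollification shows that \eqref{eq:defdet} is given by the pointwise determinant. Where $Du\ne0$, the unit vector $\tau=Du/|Du|$ satisfies $\langle D^2u\,\tau,\tau\rangle=0$, so
$$
-\det D^2u=\langle D^2u\,\tau,\tau^\perp\rangle^2=|D^2u\,\tau|^2=|D|Du||^2.
$$
Almost everywhere in $\{Du=0\}$, both $D^2u$ and $D|Du|$ vanish.
\end{proof}

\section{Proof of Lemma \ref{uniform}}

Fix $\kappa>0$ and set $E=\{f>\kappa\}\subset G$. Since $f$ is continuous in $W$ and smooth where it is positive, the functions $\max\{f,\kappa\}$ and
$$
\eta=\max\{f,\kappa\}^2-\kappa^2
$$
are locally Lipschitz in $W$. For $\phi\in C_c^\infty(W)$, both $\eta\phi$ and $\eta D\phi$ are supported in $\{f\ge\kappa\}\cap\supp\phi$, which is a compact subset of $G$. We may therefore test the first identity in \eqref{eq:key} with $\eta\phi$ and the second with $\eta D\phi$. This gives
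$$
\int_G\langle X,D\eta\rangle\,\phi\,dx=-\int_G\langle X,\eta D\phi\rangle\,dx
=-\int_G\big[2\eta\,w_\nu\phi_\nu+\eta_\tau\phi_\tau+\eta\langle D^2\phi\,\tau,\tau\rangle\big]\,dx.
$$
Outside $E$, both $\eta$ and $D\eta$ vanish almost everywhere. In $E$ we have $D\eta=2fDf$ and $Df=\alpha fDw$, so $\langle X,D\eta\rangle=2Q/\alpha$. Multiplying by $\alpha/2$, we obtain
\begin{equation}\label{eq:exact}
\int_EQ\,\phi\,dx=-\int_E\Big[\frac\eta f\,f_\nu\phi_\nu+\alpha ff_\tau\phi_\tau+\frac\alpha2\,\eta\langle D^2\phi\,\tau,\tau\rangle\Big]\,dx.
\end{equation}

Now take $\phi=\xi^2$. Since $0\le\eta\le f^2$ and $\alpha^2\le p-1$, the sum of the first two terms in the bracket has absolute value at most
$$
2f|\xi||D\xi|\,(f_\nu^2+\alpha^2f_\tau^2)^{1/2}\le\frac12Q\,\xi^2+2f^2|D\xi|^2.
$$
The third has absolute value at most $\frac\alpha2f^2|D^2(\xi^2)|$. The integral of $Q\xi^2$ over $E$ is finite, so we may absorb it and get
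\begin{equation}\label{eq:trunc}
\int_EQ\,\xi^2\,dx\le\int_Wf^2\big[4|D\xi|^2+\alpha|D^2(\xi^2)|\big]\,dx.
\end{equation}

As $\kappa\to0$ the sets $E$ increase to $G$, and \eqref{eq:cacc} follows from \eqref{eq:trunc} by monotone convergence. In particular $Q\in L^1_\loc(W)$. The functions $\max\{f,\kappa\}$ converge uniformly to $f$. Their gradients $\chi_EDf$ are dominated by $Q^{1/2}$, because $p\ge2$, and so they converge to $\chi_GDf$ in $L^2_\loc(W)$. Hence $f\in W^{1,2}_\loc(W)$ and $|Df|^2\le Q$ almost everywhere.

Finally, let $\alpha=1$. Sending $\kappa\to0$ in \eqref{eq:exact}, dominated convergence gives
$$
\int_WQ\,\phi\,dx=-\frac12\int_W\big[\langle D(f^2),D\phi\rangle+\langle D^2\phi\,Dv,Dv\rangle\big]\,dx.
$$
An integration by parts in the first term yields \eqref{eq:one}. \qed

\end{document}
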